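\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\title[Fewnomial bounds from reducible Jacobian loci]{Fewnomial upper bounds from\\ reducible Jacobian loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A system of $n\geq2$ polynomials in $n$ variables has fewer than $\frac{41}{6}n^3$ non-degenerate positive solutions if it involves $n{+}4$ monomials, and fewer than $\frac{128}{3}n^4$ if it involves $n{+}5$. The best earlier bounds have leading terms at least $\frac{17}{2}n^3$ and $64n^4$. Both results are cases of a bound for $n{+}k{+}1$ monomials, which uses the fact that the first two Jacobians of the Gale dual system cut out a reducible variety. We also prove a bound of the form $(n{+}k)^{O(k)}$ when one polynomial is arbitrary and the exponents of the others lie on $n{+}O(1)$ parallel lines. Exponents may be real throughout.
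\end{abstract}
\maketitle

\section*{Introduction}

Let $\Xi_{n,k}$ be the largest number of non-degenerate solutions in $\R^n_>$ of a system of $n$ real polynomials in $n$ variables, with real exponents, in which $n{+}k{+}1$ monomials occur. Descartes' rule gives $\Xi_{1,k}=k{+}1$, and Bihan~\cite{Bi07} proved that $\Xi_{n,1}=n{+}1$. Khovanskii~\cite{Kh91} showed that $\Xi_{n,k}$ is always finite, and Bihan and Sottile~\cite{BS07} proved that
\[
  \Xi_{n,k}\ <\ \tfrac{e^2+3}{4}\,2^{\binom k2}n^k\,. \leqno{(*)}
\]
They replace the $k$ equations of a Gale dual system, one at a time, by Jacobians of degrees $n,2n,\dotsc,2^{k-1}n$, and $2^{\binom k2}n^k$ is the product of these degrees. For $k=3$ their method gives $9n^3+5n^2+3n+2$.

Wang and Wang~\cite{WW} recently lowered the constant in $(*)$ to $\frac32$ and showed that $\Xi_{2,2}=8$. Their constant comes from an explicit bound whose two main terms add up to $\frac{17}{2}n^3+O(n^2)$ when $k=3$ and to $64n^4+O(n^3)$ when $k=4$. Bihan~\cite{BiD} has given bounds that depend on the signs of minors of the coefficient and exponent matrices. In the other direction, $\Xi_{n,k}\geq\binom{n+k}{k}$ by~\cite{BiL,WW}, so for fixed $k$ the question is the coefficient of $n^k$.

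Our first result lowers this coefficient. It is deduced from Theorem~\ref{T:general}, which holds for every $k\geq3$.\medskip

\noindent{\bf Theorem A.}
{\em For all $n\geq2$,
\[
  \Xi_{n,3}\ \leq\ \tfrac{41}{6}n^3-\tfrac{25}{4}n^2+\tfrac{19}{6}n+1
  \qquad\text{and}\qquad
  \Xi_{n,4}\ <\ \tfrac{128}{3}n^4 .
\]}

Thus the constant in $(*)$ may be taken to be $\frac{41}{48}$ for $k=3$ and $\frac23$ for $k=4$. Two equations in two variables with six monomials have at most $37$ non-degenerate positive solutions.

We follow the scheme of~\cite{BS07}, with two refinements taken from~\cite{WW}. One hyperplane is deleted at each step, and at the last step we subtract critical points that are forced to lie outside the positive chamber (see also~\cite{BiD}). The determinantal form of the first Jacobian is also used in~\cite{WW}. The additional observation here is that the first two Jacobians are determinants of $n\times n$ matrices with $n{-}1$ columns in common. Their common zero set is therefore a union of two determinantal varieties, as in the theory of linkage~\cite{PS74}. Geometrically, these are a polar locus and the cusp locus of the Gale map. Continuing on each of them separately costs less than continuing on their union.

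For large $k$, Theorem~\ref{T:general} still has an exponent quadratic in $k$, and we claim no record there. One would like a bound of the form $(n{+}k)^{O(k)}$ for all systems. We have not been able to prove this, but we do obtain it for the following class.\medskip

\noindent{\bf Theorem B.}
{\em Let $n\geq2$ and $j,s\geq0$. Let $\calV\subset\R^n$ consist of $n{+}j{+}s$ points on $n{+}j$ parallel lines, each of which meets $\calV$. If $f_1,\dotsc,f_{n-1}$ have their exponents in $\calV$ and $f_n$ is any polynomial with $t$ terms, then $f_1=\dotsb=f_n=0$ has at most
\[
   \bigl(2^{j/2}(n^2+j)\,t^3\bigr)^{(j+1)(s+3)}
\]
non-degenerate positive solutions.}\medskip

For example, let $\varphi_0,\varphi_1,\varphi_2$ and $g$ be arbitrary polynomials with $k$ terms in all. Then the system
\[
  \varphi_0(x)+y^a\varphi_1(x)+y^b\varphi_2(x)\ =\ g(x,y)\ =\ 0
\]
has at most $2^{O(k\log k)}$ non-degenerate positive solutions. The proof combines Wronskians, Khovanskii's induction, and Descartes' rule. The Wronskian step goes back to Voorhoeve and van der Poorten~\cite{VP}. The closest earlier work is that of Koiran, Portier, and Tavenas, who used it for sums of products of powers of sparse polynomials~\cite{KPT1}, which is essentially our case $j=0$, and for a sparse plane curve meeting a curve of low degree~\cite{KPT2}.

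Section~1 sets up Gale systems on projective varieties, and Section~2 gives the Khovanskii--Rolle argument in that setting. Theorem~A is proved in Section~3 and Theorem~B in Section~4.

\section{Gale systems on projective varieties}

A solution of a square system is \emph{non-degenerate} if the Jacobian matrix is invertible there. A finite set of such solutions survives any small change of the coefficients and exponents. We always bound the size of such a finite set, so we may impose any dense condition on the data. We call this \emph{perturbing} the system.

In Sections 1--3 we fix $n\geq2$ and $k\geq3$, and put $m:=n{+}k{+}1$. We use Gale duality in the following form~\cite[Theorem~2.2]{BS07}. After a perturbation, the non-degenerate positive solutions of a system with $m$ monomials are in bijection with the non-degenerate solutions of a system
\begin{equation}\label{E:Gale}
   \sum_{i=1}^{m-1}a_{i,l}\log p_i\ =\ 0\qquad\text{for } l=1,\dotsc,k
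\end{equation}
in the polyhedron where the affine functions $p_1,\dotsc,p_{m-1}$ on $\R^k$ are positive.

Homogenize the $p_i$ and let $p_m$ be the homogenizing variable. After perturbing, any $k{+}1$ of the linear forms $p_1,\dotsc,p_m$ are independent. A \emph{flat} of codimension $l$ is the intersection of $l$ of the hyperplanes $p_i=0$ in $\P^k$.

For $1\leq l\leq k$, let $\Delta_l\subset\R\P^k$ be the set where $p_1,\dotsc,p_{n+l+1}$ are non-zero and have the same sign, so that $\Delta_k\subset\dotsb\subset\Delta_1$. A \emph{logarithmic function of level $l$} is a function
\[
   \psi\ =\ a_0+\sum_{i=1}^{n+l+1}a_i\log|p_i|\,,
   \qquad a_i\in\R\,,\quad a_1+\dotsb+a_{n+l+1}=0\,.
\]
We call $a_0$ its constant and the other $a_i$ its exponents.

An \emph{admissible variety} of dimension $l$ is a smooth real projective variety $Z$ of pure dimension $l$, with a real morphism to $\P^k$ that is transversal to every flat. Let $h$ be the pullback of the hyperplane class, and set
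\[
   \deg Z\ :=\ h^l\qquad\text{and}\qquad L_Z\ :=\ K_Z+(n{+}l{+}1)h\,.
\]
Write $Z(\Delta_i)$ for the set of real points of $Z$ over $\Delta_i$. Let $N(Z)$ be the supremum of the number of non-degenerate common zeroes in $Z(\Delta_l)$ of $l$ logarithmic functions of level $l$. By~\eqref{E:Gale}, our task is to bound $N(\P^k)$ uniformly in the $p_i$.

Suppose that $\psi_1,\dotsc,\psi_l$ have level $l$ and general exponents. Row operations bring them to \emph{triangular form}, by which we mean that for each $i$:
\begin{itemize}
\item $\psi_i$ has level $i$, and its exponent at $p_{n+i+1}$ is $1$;
\item the $i\times(n{+}i{+}1)$ matrix of exponents of $\psi_1,\dotsc,\psi_i$ has no zero maximal minor.
\end{itemize}
For $i\geq2$ we then have $\psi_i=\log|p_{n+i+1}/p_1|+\psi_i'$ with $\psi'_i$ of level $i{-}1$. The function
\begin{equation}\label{E:G}
   G_i\ :=\ \frac{p_{n+i+1}}{p_1}\,e^{\psi_i'}-1
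\end{equation}
is analytic on the larger set $\Delta_{i-1}$. It equals $e^{\psi_i}-1$ on $\Delta_i$, and $dG_i=(G_i+1)\,d\psi_i$.

Finally, call an $l$-element subset of $\{1,\dotsc,n{+}l\}$ \emph{visible} if its flat meets the closure of $\Delta_{l-1}$. For $l\geq3$, let $\Phi_l$ be the largest possible number of visible $l$-element subsets. Let $\Phi_2$ be the largest possible number of visible pairs with opposite signs, when a sign is assigned to each of $1,\dotsc,n{+}2$. These numbers depend only on $n$ and $k$, and $\Phi_l\leq\binom{n+l}{l}$.

\section{The Khovanskii--Rolle step}

A \emph{sign change} of a function on a one-dimensional manifold is a compact arc at whose endpoints the function has opposite signs. For a section of a real line bundle, we use a trivialization along the arc. If the manifold is cut out transversally by some equations, then finitely many disjoint sign changes persist under small perturbations of those equations and of the function.

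\begin{lemma}\label{L:Rolle}
Suppose that a smooth function has $r$ simple zeroes on a one-dimensional manifold, and that at most $b$ non-compact components contain one of these zeroes. Then its derivative has at least $r-b$ disjoint sign changes.
\end{lemma}

\begin{proof}
The zeroes bound at least $r-b$ disjoint open arcs. On each of these the function is non-constant and tends to $0$ at both ends, so its derivative takes both signs.
\end{proof}

\begin{lemma}\label{L:ends}
Let $Z$ be a real projective variety of dimension $l\geq2$ with a real morphism to $\P^k$. Suppose that no point of $Z$ lies over a flat of codimension $l{+}1$, and that $Z$ is smooth and transversal to each flat of codimension $l$ at the points over it. Let $\psi_1,\dotsc,\psi_{l-1}$ be in triangular form, and suppose that their zero set $\Gamma\subset Z(\Delta_{l-1})$ is a one-dimensional manifold. Then $\Gamma$ has at most $\frac12\Phi_l\deg Z$ non-compact components.
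\end{lemma}

\begin{proof}
Let $q\in\overline\Gamma\setminus\Gamma$, and let $I$ be the set of $i\leq n{+}l$ with $p_i(q)=0$. Then $1\leq|I|\leq l$. Choose $i_0\leq n{+}l$ outside $I$ and put $x_i:=p_i/p_{i_0}$ for $i\in I$. Near $q$, the equations of $\Gamma$ read
\[
   R\log x+g\ =\ 0\,,
\]
where $g$ is analytic at $q$ and $R$ is an $(l{-}1)\times|I|$ matrix of maximal rank. If $|I|<l$, then $R$ is injective, so $\log x$ is bounded on $\Gamma$ near $q$, which is absurd. Hence $|I|=l$, the set $I$ is visible, and the $x_i$ are local coordinates at $q$.

As $R$ is now surjective, $g=R\tilde g$ for an analytic $\tilde g$. In the coordinates $x'_i:=x_ie^{\tilde g_i}$, the curve $\Gamma$ is the line $R\log x'=0$. So at most one end of $\Gamma$ tends to $q$. When $l=2$, this requires the two entries of $R$ to have opposite signs.

There are thus at most $\Phi_l\deg Z$ points $q$. Every end of $\Gamma$ tends to one of them, and each non-compact component has two ends.
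\end{proof}

\begin{lemma}\label{L:step}
Let $Z$ be admissible of dimension $l\geq2$, with $L_Z$ very ample. For every integer $r\leq N(Z)$ there is an admissible divisor $Z'\subset Z$ of class $L_Z$ such that
\[
   r\ \leq\ N(Z')+\tfrac12\Phi_l\deg Z\,.
\]
Moreover, $L_{Z'}-h$ is the restriction of $2(L_Z-h)$.
\end{lemma}

\begin{proof}
Take $\psi_1,\dotsc,\psi_l$ in triangular form with $r$ non-degenerate common zeroes. By Sard's theorem, we may perturb the constants so that $\psi_1,\dotsc,\psi_{l-1}$ cut out a curve $\Gamma\subset Z(\Delta_{l-1})$ transversally. The function $G_l$ has $r$ simple zeroes on $\Gamma$.

The form $d\psi_1\wedge\dotsb\wedge d\psi_l$ has at most simple poles along the hyperplanes. Multiplying it by $p_1\dotsb p_{n+l+1}$ therefore gives a real section $J$ of $L_Z$. By~\eqref{E:G}, the restriction of $J$ to $\Gamma$ is a nowhere zero multiple of the derivative of $G_l$. By Lemmas~\ref{L:Rolle} and~\ref{L:ends}, it has at least $r-\frac12\Phi_l\deg Z$ disjoint sign changes.

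Replace $J$ by a nearby general real section. Its zero set $Z'$ is admissible by Bertini's theorem. Then perturb the constants so that $0$ is a regular value of $(\psi_1,\dotsc,\psi_{l-1})$ on $Z'(\Delta_{l-1})$. The sign changes persist, and each contains a non-degenerate zero of this map. The last assertion is the adjunction formula.
\end{proof}

For curves we use a version of the last step in~\cite{WW}.

\begin{lemma}\label{L:curve}
If $Z$ is an admissible curve and $L_Z$ is ample, then
\[
   N(Z)\ \leq\ \deg L_Z+\tfrac{n+2}{4}\deg Z\,.
\]
\end{lemma}

\begin{proof}
We may discard the components that map to points, as they carry no non-degenerate zeroes. Let $\psi$ have level $1$ and non-zero exponents. On the complex curve $Z$, the form $d\psi$ has $\pi:=(n{+}2)\deg Z$ simple poles, and hence $\deg L_Z$ zeroes counted with multiplicity.

Suppose that $\beta$ real poles lie over the boundary of $\Delta_1$. Then $Z(\Delta_1)$ consists of circles and $\beta/2$ open arcs. By Rolle's theorem, the number of zeroes of $\psi$ there exceeds the number of its critical points there by at most $\beta/2$.

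The poles cut the real curve into arcs. At each of the $\beta$ poles, say on $p_i=0$, there begins an arc on which $p_i$ has one sign and the other $n{+}1$ forms have the opposite sign. There are two possibilities for its other end.
\begin{itemize}
\item It lies on $p_i=0$. Then it is another of the $\beta$ poles. As $\psi$ has the same infinite limit at both ends, the arc contains a critical point.
\item It lies on $p_{i'}=0$ with $i'\neq i$. Then it is one of the other $\pi-\beta$ poles. Beyond it, two forms have one sign and $n\geq2$ have the opposite sign, so no second arc of our type ends there.
\end{itemize}
Hence at least $\frac12(\beta-(\pi-\beta))=\beta-\frac\pi2$ critical points lie outside $Z(\Delta_1)$. The number of zeroes is therefore at most
\[
   \deg L_Z+\tfrac\beta2-\max\bigl(0,\beta-\tfrac\pi2\bigr)\ \leq\ \deg L_Z+\tfrac\pi4\,.\qedhere
\]
\end{proof}

\section{Upper bounds from two determinantal varieties}

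Let $\langle\,\cdot\,\rangle$ be the linear functional on polynomials in $x$ with $\langle x^i\rangle=\binom{n}{i+1}$. Put $d_0:=1$ and $d_1:=n$, and for $l\geq2$ put
\begin{multline}\label{E:d}
  d_l\ :=\ \Bigl\langle x\prod_{i=0}^{l-3}\bigl(1+2^i(2n-3+x)\bigr)\Bigr\rangle\\
     +\ \Bigl\langle (n+x)\prod_{i=0}^{l-3}\bigl(1+2^i(3n-3+x)\bigr)\Bigr\rangle .
\end{multline}

\begin{thm}\label{T:general}
For $n\geq2$ and $k\geq3$,
\[
   \Xi_{n,k}\ \leq\ d_k+\frac{n+2}{4}\,d_{k-1}+\frac12\sum_{l=2}^k\Phi_l\,d_{k-l}\,.
\]
\end{thm}

The first two Khovanskii--Rolle steps will be taken together. Let $M$ be an $n\times(n{-}1)$ matrix of real linear forms on $\P^k$, let $b$ be a column of $n$ real linear forms, and let $c$ be a column of $n$ real forms of degree $n$. Such a triple defines
\begin{align*}
  Z_1\ &:=\ \{(y,u)\in\P^k\times\P^{n-2}\mid M(y)u=0\}\,,\\
  Z_2\ &:=\ \{(y,v)\in\P^k\times\P^{n-1}\mid vM(y)=0,\ vb(y)=vc(y)=0\}\,.
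\end{align*}
For a general triple, Bertini's theorem shows that these are admissible complete intersections of dimension $k{-}2$.

Let $\omega$ be a nowhere zero real section of $K_{\P^k}\otimes\calO(k{+}1)$, and put $P:=p_1\dotsb p_{m-1}$.

\begin{lemma}\label{L:det}
Let $\psi_1,\dotsc,\psi_k$ be in triangular form, and set $\theta:=d\psi_1\wedge\dotsb\wedge d\psi_{k-1}$. There is a triple $(M,b,c)$ such that, with $J:=\det(M|b)$,
\[
   \theta\wedge p_m\,d\psi_k\ =\ J\,\frac{\omega}{P}
   \qquad\text{and}\qquad
   \theta\wedge p_1^n\,d\Bigl(\frac{J}{p_1^n}\Bigr)\ =\ \det(M|c)\,\frac{\omega}{P}\,.
\]
\end{lemma}

\begin{lemma}\label{L:split}
For every integer $r\leq N(\P^k)$ there is a triple for which $Z_1$ and $Z_2$ are admissible complete intersections and
\[
   r\ \leq\ N(Z_1)+N(Z_2)+\tfrac12\Phi_k+\tfrac12\Phi_{k-1}\,n\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{T:general}$]
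Take $Z_1$ and $Z_2$ from Lemma~\ref{L:split}, and let $x$ be the hyperplane class of the second factor. The classes of $Z_1$ and $Z_2$ are $(h+x)^n$ and $(h+x)^n(nh+x)$. By adjunction,
\[
   L_{Z_1}\ =\ (2n-2)h+x\qquad\text{and}\qquad L_{Z_2}\ =\ (3n-2)h+x\,.
\]
The intersection number $x^ih^{k-2-i}$ equals $\binom n{i+2}=\langle x^{i+1}\rangle$ on $Z_1$, and it equals $n\binom n{i+1}+\binom n{i+2}=\langle(n+x)x^i\rangle$ on $Z_2$.

For $a=1,2$, apply Lemma~\ref{L:step} repeatedly, starting from $Z_a$, until a curve is reached. After $i$ steps the class $L$ is $h+2^i(L_{Z_a}-h)$, which is very ample. By~\eqref{E:d}, the degrees of the two varieties of dimension $l$ add up to $d_{k-l}$, and the degrees of $L$ on the two curves add up to $d_k$. The steps contribute $\frac12\sum_{l=2}^{k-2}\Phi_ld_{k-l}$ in all, and Lemma~\ref{L:curve} contributes $d_k+\frac{n+2}4d_{k-1}$. The terms with $l=k{-}1$ and $l=k$ come from Lemma~\ref{L:split}.
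\end{proof}

\subsection{Proof of Lemma~\ref{L:det}}
Let $H\subset\R^{m-1}$ consist of the vectors with coordinate sum $0$, and let $R\subset\R^{m-1}$ be the space of linear relations among $p_1,\dotsc,p_{m-1}$. Their dimensions are $n{+}k{-}1$ and $n{-}1$. Let $\Omega$ be the bundle of $1$-forms on $\P^k$ with logarithmic poles along $P=0$. As the hyperplanes are in general position, there is an exact sequence~\cite{DK}
\begin{equation}\label{E:DK}
   0\ \longrightarrow\ R\otimes\calO(-1)\ \longrightarrow\ H\otimes\calO
    \ \longrightarrow\ \Omega\ \longrightarrow\ 0\,,
\end{equation}
whose maps are $\rho\mapsto(\rho_ip_i)_i$ and $a\mapsto\eta_a:=\sum_ia_i\,dp_i/p_i$.

Let $A\subset H$ be spanned by the exponent vectors of $\psi_1,\dotsc,\psi_{k-1}$, so that $H/A$ has dimension $n$. Let $M$ be the matrix of the induced map $R\otimes\calO(-1)\to(H/A)\otimes\calO$. Taking top exterior powers in~\eqref{E:DK} and rescaling a column of $M$ by a constant, we get
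\[
   \theta\wedge\eta_a\ =\ \det(M|\bar a)\,\frac\omega P\qquad\text{for all } a\in H\,,
\]
where $\bar a$ is the class of $a$ in $H/A$. By linearity, it is enough to write $p_m\,d\psi_k$ and $p_1^n\,d(J/p_1^n)$ as combinations of the $\eta_a$ whose coefficients are forms of degrees $1$ and $n$, respectively.

Use $p_1,\dotsc,p_{k+1}$ as coordinates. A form $F$ of degree $e$ satisfies
\[
   p_1^e\,d\Bigl(\frac F{p_1^e}\Bigr)\ =\
   \sum_{i=2}^{k+1}p_i\frac{\partial F}{\partial p_i}
   \Bigl(\frac{dp_i}{p_i}-\frac{dp_1}{p_1}\Bigr).
\]
Since $p_m\,d\psi_k=p_1\,d(p_m/p_1)+p_m\,d\psi_k'$, the case $F=p_m$ produces $b$. The case $F=J$ then produces $c$.\qed

\subsection{Proof of Lemma~\ref{L:split}}
Take $\psi_1,\dotsc,\psi_k$ in triangular form with $r$ non-degenerate common zeroes in $\Delta_k$, and with exponent vectors spanning a general $k$-plane. Let $(M,b,c)$ and $J$ be as in Lemma~\ref{L:det}, and let $Y$ be the hypersurface $J=0$.

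This hypersurface is the degeneracy locus of $k$ general sections of the rank $k$ bundle of $1$-forms with logarithmic poles along all $m$ hyperplanes. As in~\eqref{E:DK}, that bundle is generated by the differentials of logarithmic functions. By generic smoothness, a general $k$-tuple of these is transversal to the loci of constant rank, both on $\P^k$ and on each flat. Hence $dJ$ vanishes on $Y$ only along a set $Y_{\rm sing}$ of dimension at most $k{-}4$. Also, $Y$ is transversal to the one-dimensional flats and misses the zero-dimensional ones. Thus Lemma~\ref{L:ends} applies to $Y$, with $l=k{-}1$.

Consider
\begin{align*}
  \Gamma\ &:=\ \{y\in\Delta_{k-1}\mid\psi_1=\dotsb=\psi_{k-1}=0\}\,,\\
  \Gamma'\ &:=\ \{y\in\Delta_{k-2}\mid\psi_1=\dotsb=\psi_{k-2}=J=0\}\,.
\end{align*}
The hypersurface $Y$ does not depend on the constants of the $\psi_i$. By Sard's theorem, we may perturb these so that $\Gamma'$ misses $Y_{\rm sing}$, both curves are cut out transversally, and $\Gamma$ is transversal to $Y$.

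The function $G_k$ has $r$ simple zeroes on $\Gamma$. By~\eqref{E:G} and Lemma~\ref{L:det}, its derivative along $\Gamma$ is a nowhere zero multiple of $J$. Lemmas~\ref{L:Rolle} and~\ref{L:ends} give at least $r-\frac12\Phi_k$ points of $\Gamma\cap Y$. These are simple zeroes of $G_{k-1}$ on $\Gamma'$. By~\eqref{E:G} and the second identity of Lemma~\ref{L:det}, the derivative of $G_{k-1}$ along $\Gamma'$ is a nowhere zero multiple of $\det(M|c)$. So $\det(M|c)$ has at least
\[
   r-\tfrac12\Phi_k-\tfrac12\Phi_{k-1}\,n
\]
disjoint sign changes on $\Gamma'$.

Now replace $(M,b,c)$ by a nearby general triple, so that $Z_1$ and $Z_2$ are admissible. Then perturb the constants so that $0$ is a regular value of $(\psi_1,\dotsc,\psi_{k-2})$ on $Z_1(\Delta_{k-2})$ and on $Z_2(\Delta_{k-2})$. The sign changes persist, and each contains a point $y\in\Delta_{k-2}$ at which
\[
   \psi_1=\dotsb=\psi_{k-2}\ =\ \det(M|b)\ =\ \det(M|c)\ =\ 0\,.
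\]
If $M(y)$ has rank less than $n{-}1$, then $y$ lifts to a real point of $Z_1$. Otherwise $b(y)$ and $c(y)$ both lie in the column span of $M(y)$, and $y$ lifts to a real point of $Z_2$. These lifts are distinct non-degenerate zeroes of $(\psi_1,\dotsc,\psi_{k-2})$, so there are at most $N(Z_1)+N(Z_2)$ of them.\qed

\subsection{Concrete bounds for $k=3,4$}
Expanding~\eqref{E:d} gives $d_2=n(2n-1)$ and
\begin{align*}
  d_3\ &=\ n^2(3n-2)+(6n-4)\tbinom n2+2\tbinom n3\\
       &=\ \tfrac{19}{3}n^3-8n^2+\tfrac83n\,,\\[4pt]
  d_4\ &=\ n^2(3n-2)(6n-5)+(38n^2-54n+20)\tbinom n2
           +(22n-18)\tbinom n3+4\tbinom n4\\
       &=\ \tfrac{245}{6}n^4-88n^3+\tfrac{391}{6}n^2-17n\,.
\end{align*}
Without the splitting, $d_3$ would be the B\'ezout number $n(2n-1)(4n-3)$, which is larger by $\frac13n(n-1)(5n-1)$.

\begin{proof}[Proof of Theorem~{\rm A}]
When $n{+}l\geq k{+}1$, the closure of $\Delta_{l-1}$, if non-empty, is a simple $k$-polytope with at most $n{+}l$ facets. The visible $l$-element subsets correspond to its faces of codimension $l$.

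Let $k=3$. A simple $3$-polytope with at most $n{+}3$ facets has at most $2n{+}2$ vertices, so $\Phi_3\leq2n{+}2$. The pairs counted by $\Phi_2$ are the edges of a bipartite planar graph on $n{+}2$ vertices, so $\Phi_2\leq2n$. Theorem~\ref{T:general} gives
\[
   \Xi_{n,3}\ \leq\ d_3+\tfrac{n+2}4\,d_2+n^2+n+1
   \ =\ \tfrac{41}6n^3-\tfrac{25}4n^2+\tfrac{19}6n+1\,.
\]

Let $k=4$. By the Upper Bound Theorem~\cite{Mc70}, a simple $4$-polytope with at most $f$ facets has at most $\frac12f(f-3)$ vertices, and hence at most $f(f-3)$ edges. Thus $\Phi_4\leq\frac12(n{+}4)(n{+}1)$ and $\Phi_3\leq n(n{+}3)$. Also $\Phi_2\leq\frac14(n{+}2)^2$. Theorem~\ref{T:general} gives
\[
   \Xi_{n,4}\ \leq\ \tfrac{128}3n^4-\tfrac{2051}{24}n^3+\tfrac{769}{12}n^2-\tfrac{179}{12}n+1
   \ <\ \tfrac{128}3n^4.\qedhere
\]
\end{proof}

\section{Systems with one arbitrary equation}

We now prove Theorem~B. We may assume that $t\geq2$, and we fix $r$ non-degenerate positive solutions.

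Let $\nu$ be the direction of the lines. Choose points $w_0,\dotsc,w_{n+j-1}$ of $\calV$, one on each line, and translate so that $w_0=0$. The other points of $\calV$ have the form $w_i+\alpha_a\nu$, with one real number $\alpha_a$ for each $a=1,\dotsc,s$. By moving the lines slightly, and the points along them, we may assume that $\nu,w_1,\dotsc,w_{n-1}$ is a basis of $\R^n$ and that $\alpha_1,\dotsc,\alpha_s$ are linearly independent over $\Q$. For $z\in\R^n_>$, put
\[
   u:=\log z^\nu\,,\qquad E_a:=e^{\alpha_au}\,,\qquad
   y_l:=z^{w_{n-1+l}}\quad\text{for } l=1,\dotsc,j\,.
\]
In the rest of this section, \emph{polynomial} means a real polynomial in $(u,E,y)$, viewed as a function of $(u,y)\in\R^{1+j}$. Differentiating with respect to $u$ or $y_l$ does not raise its total degree.

The equations $f_1=\dotsb=f_{n-1}=0$ are linear in $z^{w_1},\dotsc,z^{w_{n-1}}$, with a determinant $q_0(E)$ of degree at most $n{-}1$. We may assume that $q_0\neq0$ at our solutions. To see this, single out the constant terms of $f_1,\dotsc,f_{n-1}$ and one coefficient of $f_n$. Near a non-degenerate solution, $z$ and the remaining coefficients are local coordinates on the space of coefficients, and $q_0$ is a non-zero analytic function of them.

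Cramer's rule gives $z^{w_i}=q_i/q_0$ for $1\leq i<n$, where $\deg q_i\leq n$. Put $q_{n-1+l}:=y_l$ and
\[
   q:=q_0q_1\dotsb q_{n+j-1}\,,\qquad
   U:=\{(u,y)\mid q\neq0\}\,,\qquad D:=n^2+j\ \geq\ \deg q\,.
\]
Call a function on $U$ \emph{logarithmic} if it is a linear combination of $1$, $u$, and the $\log|q_i|$. Writing $w$ in our basis turns $\log z^w$ into a logarithmic function $\phi_w$ that depends linearly on $w$. Our solutions become $r$ non-degenerate solutions in $U$ of
\[
   \psi_1=\dotsb=\psi_j\ =\ 0\,,\qquad
   g\ :=\ \sum_{i=1}^tc_i\,e^{\phi_{v_i}}\ =\ 0\,,
\]
where $\psi_l:=\log|y_l|-\phi_{w_{n-1+l}}$ and $v_1,\dotsc,v_t$ are the exponents of $f_n$. After adding small constants to the $\psi_l$, they cut out a curve $C\subset U$ transversally.

We use one degree estimate throughout. Take $j{+}1$ functions, each either logarithmic or a polynomial. In a non-zero term of the wedge product of their differentials, each $dq_i/q_i$ occurs at most once. Therefore
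\begin{equation}\label{E:deg}
  \begin{minipage}{0.82\textwidth}
   $q$ times their Jacobian is a polynomial, whose degree is at most $D$ plus the sum of the degrees of the polynomials among them.
  \end{minipage}
\end{equation}

Put
\[
   \delta:=\bigl(\tbinom{t+1}3+1\bigr)D+2
   \qquad\text{and}\qquad
   \Lambda:=2^{\binom{j+1}2}\delta^{j+1}.
\]

\begin{lemma}\label{L:Wr}
There is a polynomial of degree at most $\delta$ with at least $r/(t{-}1)$ simple zeroes on $C$.
\end{lemma}

\begin{lemma}\label{L:Desc}
Let $0\leq l\leq j$. Let $\psi_1,\dotsc,\psi_l$ be logarithmic functions and $F_0,\dotsc,F_{j-l}$ be polynomials with $\deg F_i\leq2^i\delta$. These $j{+}1$ functions have at most $2^l(\Lambda+1)^{s+2}$ non-degenerate common zeroes in $U$.
\end{lemma}

\begin{proof}[Proof of Theorem~{\rm B}]
The lemmas give $r\leq(t-1)2^j(\Lambda+1)^{s+2}$. Let $B:=(2^{j/2}Dt^3)^{j+1}$. Since $t\geq2$ and $D\geq4$, we have $\delta\leq\frac12Dt^3$. Hence $\Lambda+1\leq B$ and $2^jt\leq B$, so that $r\leq B^{s+3}$.
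\end{proof}

\subsection{Proof of Lemma~\ref{L:Wr}}
Let $\partial F$ be $q$ times the Jacobian of $(\psi_1,\dotsc,\psi_j,F)$. This defines a vector field $\partial$ that is tangent to $C$ and does not vanish on it. By~\eqref{E:deg} and induction, $e^{-\phi_w}\partial^ie^{\phi_w}$ is a polynomial of degree at most $iD$. So the Wronskian of $e^{\phi_{v_1}},\dotsc,e^{\phi_{v_i}}$ with respect to $\partial$ is a positive function times a polynomial $Q_i$ of degree at most $\binom i2D$. The product $Q:=Q_1\dotsb Q_t$ has degree at most $\binom{t+1}3D$.

We may assume that $Q\neq0$ at our solutions. Indeed, at a fixed point of $C$, the value of $Q_i$ depends polynomially on $v_1,\dotsc,v_i$. Its part of top degree is the Vandermonde determinant of $\partial\phi_{v_1},\dotsc,\partial\phi_{v_i}$. The linear form $w\mapsto\partial\phi_w$ is non-zero, because $\partial u$ and the $\partial\log|y_l|$ are among its values. Thus for general $v_1,\dotsc,v_t$, the zeroes of $Q$ on $C$ near our solutions are isolated. A small change of $c_1$ moves the solutions off them.

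Since $Q_2\neq0$, the function $\phi_{v_2}-\phi_{v_1}$ is strictly monotone on each component of $C\setminus\{Q=0\}$. Each component is therefore an open arc. On it, $g$ has at most $t{-}1$ zeroes. This follows from Rolle's theorem by induction on $t$, as dividing by the first function and differentiating preserves the non-vanishing of the initial Wronskians. Hence our solutions meet at least $r/(t{-}1)$ components.

At both ends of each component, the function $\rho:=\log|qQ|-u^2-|y|^2$ tends to $-\infty$. So $Q\,\partial\rho$ has a sign change on each. By~\eqref{E:deg}, it is a polynomial of degree at most $\deg Q+D+2\leq\delta$. Adding a small general constant makes its zeroes on $C$ simple.\qed

\subsection{Proof of Lemma~\ref{L:Desc}}
Suppose first that $l=0$. Regard $F_0,\dotsc,F_j$ as polynomials on $\C^{1+s+j}$. Their differentials are independent at each non-degenerate solution, so each solution lies on a component of their zero set of dimension $s$. By B\'ezout's inequality, the degrees of these components add up to at most $\Lambda$. Their projections to $\C^{1+s}$ therefore lie in a hypersurface of degree at most $\Lambda$.

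Taking a real or imaginary part of its equation, we obtain a non-zero real polynomial $S(u,E)$ of degree at most $\Lambda$ that vanishes at every non-degenerate solution. As the $\alpha_a$ are independent over $\Q$, the function $S(u,e^{\alpha_1u},\dotsc,e^{\alpha_su})$ is not identically zero. By Rolle's theorem, a non-zero sum $\sum_iS_i(u)e^{\beta_iu}$ with real $\beta_i$ has fewer than $\sum_i(1+\deg S_i)$ real zeroes. So $u$ takes fewer than
\[
   \tbinom{\Lambda+s+1}{s+1}\ \leq\ (\Lambda+1)^{s+1}
\]
values at the solutions. For each value of $u$, the solutions are isolated zeroes of $F_0,\dotsc,F_j$ in $\C^j$, and there are at most $\Lambda$ of them. This proves the case $l=0$.

For $l\geq1$ we use Khovanskii's induction~\cite{Kh91}. Fix finitely many non-degenerate solutions. After adding small constants, the functions other than $\psi_l$ cut out a curve $\Gamma\subset U$ transversally. Let $\partial'F$ be $q$ times the Jacobian of these functions and $F$, and put $\rho_0:=\log|q|-u^2-|y|^2$.

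Every non-compact component of $\Gamma$ carries a sign change of $\partial'\rho_0$. By Lemma~\ref{L:Rolle}, the number of our solutions is therefore at most the number of disjoint sign changes of $\partial'\psi_l$ plus that of $\partial'\rho_0$. By~\eqref{E:deg}, both are polynomials of degree at most
\[
   D+2+(2^{j-l+1}-1)\delta\ \leq\ 2^{j-l+1}\delta\,.
\]
After adding a small general constant, either can serve as $F_{j-l+1}$, and each sign change then contains a non-degenerate solution of the new system. The case $l{-}1$ bounds each of the two numbers by $2^{l-1}(\Lambda+1)^{s+2}$.\qed

\end{document}
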